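\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ket}[1]{\lvert #1\rangle}

\title[Good triorthogonal codes from the simplex code]{Asymptotically good triorthogonal codes and transversal rotations from the simplex code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 94B05. Secondary: 81P70, 94B27}
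\keywords{CSS codes, triorthogonal codes, transversal gates, algebraic geometry codes, Witt vectors}

\begin{document}

\begin{abstract}
We give a short proof of San-Jos\'e's theorem that, for every $h\geq3$, there are explicit asymptotically good binary CSS codes on which the rotation $\diag(1,e^{2\pi i/2^h})$, applied to all physical qubits, acts as the same rotation on all logical qubits. No correction is needed, and the generator matrices are $h$-orthogonal, so the case $h=3$ gives good triorthogonal codes. The codes are algebraic geometry codes concatenated with the simplex code, with each coordinate repeated between $1$ and $2^h$ times. The proof works modulo $2^h$ from the start. It rests on two elementary identities, one for power sums and one for a Gauss sum.
\end{abstract}

\maketitle

\section{Introduction}

A transversal gate acts on each qubit of a code block separately, so it does not propagate errors inside the block. We consider the rotations $R_h=\diag(1,e^{2\pi i/2^h})$, which are non-Clifford for $h\geq3$ and include $T=R_3$. Bravyi and Haah \cite{BH} showed that a triorthogonal matrix defines a code on which physical $T$ gates implement logical $T$ gates up to a Clifford correction, and they used these codes for magic state distillation.

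Algebraic geometry (AG) codes were first used in this setting to obtain good codes with multi-qubit transversal gates \cite{GG,Nguyen,WHY}. For the single-qubit gate $T$, Wills \cite{Wills} reached constant rate with growing distance. San-Jos\'e \cite{SJ} then obtained constant rate and linear distance for every $R_h$, in one construction with a correction and in a second one without it \cite[Cors.~5.6 and~6.7]{SJ}. Concurrent works of Lin, Wu and Cheng \cite{LWC} and of Meiburg \cite{Meiburg} give good codes with addressable gates, and Prakash \cite{Prakash} treats qutrits. Better constants are the subject of \cite{WLC}; we have not compared our method with that paper.

The correction-free proofs in \cite{SJ,LWC,Meiburg} have three stages in common. One designs a symmetric multilinear form on $\F_{2^m}$ that treats repeated arguments as a product of bits does. One then solves for an inner code whose overlaps have the parities prescribed by this form. Finally, one lifts these parities to a congruence modulo $2^h$, one binary digit at a time. In \cite{SJ,Meiburg} the form has degree $2^{2^{h-1}-1}$.

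This paper proves the theorem without any of these stages. The inner code is the simplex code for every $h$, and the polynomials that occur have degree at most $2^{h-1}$. Both constructions of \cite{SJ} are replaced by a single one, with rate and relative distance at least $2^{-4h-6}$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). Apart from textbook facts, we only use the Garcia--Stichtenoth tower.

The idea is the following. A function $f$ on a curve carries the logical bits $f(Q_k)\in\F_2$ and the physical bits $\Tr(\lambda f(P_p))$. We need each logical bit to be a fixed integer combination of the physical bits modulo $2^h$. By duality, it is enough that every relation modulo $2^h$ among the physical words also holds among the logical words. A Gauss sum turns such a relation into the vanishing of a sum of Teichm\"uller lifts at each $P_p$. A power sum identity turns this into the vanishing of $h$ functions with few poles. These functions have too many zeros, so they are zero, and the relation holds at each $Q_k$.

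The ingredients have earlier sources. Our outer code, with reserved places carrying one bit each, is the one in \cite{Meiburg}, and it descends from the puncturing method of \cite{KT}. Repetition of coordinates is used in \cite{SJ,Meiburg}. The power sum identity is the addition law of Witt vectors \cite{Witt}, which were applied to codes on curves in \cite{VW}; see \cite{CRX} for multiplicative AG codes modulo prime powers. The $p$-adic study of weights goes back to McEliece \cite{McEliece}; see also \cite{CLP}. Our contribution is to combine the two identities with duality, in Proposition~\ref{prop:exponents}.

Section~\ref{s:prelim} fixes notation. Sections~\ref{s:outer} and~\ref{s:inner} contain the two identities, and Section~\ref{s:construction} proves the theorem. Section~\ref{s:T} gives numerical constants for the $T$ gate and the application to distillation.

\section{Preliminaries}\label{s:prelim}

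Throughout, $h\geq3$, $\zeta=e^{2\pi i/2^h}$, $q=2^m$, and $\Tr:\F_q\to\F_2$ is the trace. A bit that appears in an integer expression is read as the integer $0$ or $1$. For a binary vector $x$ and an integer vector $\nu$, put $\wt_\nu(x)=\sum_j\nu_jx_j$. The Hamming weight is $\wt(x)$, and $\star$ is the coordinate-wise product.

\subsection{AG codes}

Let $\cF/\F_q$ be a function field of genus $g$ with a rational place $P_\infty$. For $a\geq0$, let $L(a)$ be the space of functions with no pole outside $P_\infty$ and pole order at most $a$ there. We use three standard facts \cite[Ch.~1]{Stichtenoth}, the last of which follows from the Riemann--Roch theorem.
\begin{enumerate}
\item[(F1)] A nonzero $f\in L(a)$ has at most $a$ zeros.
\item[(F2)] A product of $e$ elements of $L(a)$ lies in $L(ea)$.
\item[(F3)] If $a-s\geq2g-1$, the values of $f\in L(a)$ at any $s$ distinct rational places other than $P_\infty$ can be prescribed arbitrarily.
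\end{enumerate}

\begin{theorem}[{\cite[Sec.~3]{GS}, \cite{Shum}}]\label{thm:tower}
Let $\ell\geq8$ be a power of $2$ and $q=\ell^2$. Let $\cF_i=\F_q(v_1,\dots,v_i)$, where $v_{j+1}^\ell+v_{j+1}=v_j^\ell/(v_j^{\ell-1}+1)$. Then $\cF_i$ has genus at most $\ell^i$, the pole $P_\infty$ of $v_1$ is a rational place, and there are at least $(\ell-1)\ell^i$ other rational places. For fixed $\ell$, the values of a basis of $L(a)$ at $(\ell-1)\ell^i$ such places can be computed in time polynomial in $a$ and $\ell^i$.
\end{theorem}

\subsection{CSS codes and $h$-orthogonal matrices}

We describe a CSS code by an $\F_2$-space $V$, an injective linear map $E:V\to\F_2^N$, and a surjective linear map $u:V\to\F_2^K$. Put $C_1=E(V)$ and $C_2=E(\ker u)$. The code $\operatorname{CSS}(C_1,C_2)$ has the logical basis
\[
 \ket{\bar b}=|C_2|^{-1/2}\sum_{f\in V:\,u(f)=b}\ket{E(f)},\qquad b\in\F_2^K.
\]
Its distances $d_X$ and $d_Z$ are the least weights in $C_1\setminus C_2$ and $C_2^\perp\setminus C_1^\perp$, and its parameters are $[[N,K,\Delta]]_2$ with $\Delta=\min\{d_X,d_Z\}$. A family is \emph{asymptotically good} if $N\to\infty$ while $K/N$ and $\Delta/N$ stay bounded away from zero. We write $\overline R_h$ for the logical gate.

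\begin{definition}
A generator matrix of $C_1$ is \emph{$h$-orthogonal} if its first $K$ rows have odd weight, its other rows have even weight and span $C_2$, and the product of any $r$ distinct rows has even weight for $2\leq r\leq h$. For $h=3$, such a matrix is \emph{triorthogonal}.
\end{definition}

\subsection{Diagonal phases}

For bits $z_k$ we have $1-2(z_1\oplus\dots\oplus z_M)=\prod_k(1-2z_k)$. Expanding the product in each coordinate gives the well-known formula \cite{Ward,Haah}
\begin{equation}\label{eq:expansion}
 \wt_\nu\Bigl(\sum_{k=1}^M\xi_kg^{(k)}\Bigr)
 =\sum_{\varnothing\neq S\subset\{1,\dots,M\}}(-2)^{|S|-1}
 \wt_\nu\Bigl(\mathop{\bigstar}_{k\in S}g^{(k)}\Bigr)\prod_{k\in S}\xi_k
\end{equation}
for binary vectors $g^{(k)}$ and bits $\xi_k$. Recall also that, by inclusion--exclusion, the coefficient of $\prod_{k\in S}\xi_k$ in a multilinear polynomial is an integer combination of its values at the binary points supported in $S$. The next lemma is standard.

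\begin{lemma}\label{lem:phase}
Suppose that
\begin{equation}\label{eq:goal}
 \wt(E(f))\equiv\wt(u(f))\pmod{2^h}\qquad\text{for all }f\in V.
\end{equation}
Then $R_h^{\otimes N}$ acts on $\operatorname{CSS}(C_1,C_2)$ as $\overline R_h^{\otimes K}$, and $C_1$ has an $h$-orthogonal generator matrix.
\end{lemma}

\begin{proof}
The gate multiplies every term of $\ket{\bar b}$ by $\zeta^{\wt(b)}$, which proves the first claim. For the second, take a basis $f_1,\dots,f_M$ of $V$ such that $u(f_k)$ is the $k$th unit vector for $k\leq K$ and is zero for $k>K$. Let $g^{(k)}=E(f_k)$. By \eqref{eq:goal}, the polynomial \eqref{eq:expansion} with all $\nu_j=1$ has the same coefficients modulo $2^h$ as $\xi_1+\dots+\xi_K$. Thus $\wt(g^{(k)})$ is odd exactly when $k\leq K$, and the weight of a product of $r$ distinct rows is divisible by $2^{h-r+1}$ for $2\leq r\leq h$.
\end{proof}

\section{AG codes and sums modulo $2^h$}\label{s:outer}

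Put $D=2^{h-1}$. Choose a monic $\mu\in\Z[X]$ of degree $m$ that is irreducible modulo $2$, and let $A=\Z[X]/(\mu)$. This ring is a free $\Z$-module with $A/2A=\F_q$, and the quotient $\Lambda=A/2^hA$ contains $\Z/2^h\Z$. For $\alpha,\beta\in A$ and $j\geq0$, repeated squaring gives
\begin{equation}\label{eq:squaring}
 \alpha\equiv\beta\pmod2\quad\Longrightarrow\quad
 \alpha^{2^j}\equiv\beta^{2^j}\pmod{2^{j+1}}.
\end{equation}
Hence we can define
\[
 \tau:\F_q\longrightarrow\Lambda,\qquad \tau(y)=\hat y^{\,D}\bmod 2^h,
\]
where $\hat y\in A$ is any lift of $y$. The map $\tau$ is multiplicative, $\tau(0)=0$, $\tau(1)=1$, and $\tau(y)$ reduces to $y^D$ modulo $2$. (It is the Teichm\"uller lift of $y^D$.) The following lemma is Witt's addition law \cite{Witt} in the form we need.

\begin{lemma}\label{lem:witt}
For every $r\geq1$ there are $W_0,\dots,W_{h-1}\in\Z[X_1,\dots,X_r]$, with $W_j$ homogeneous of degree $2^j$, such that for all $y\in\F_q^r$,
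\[
 \sum_{t=1}^r\tau(y_t)=0\text{ in }\Lambda
 \quad\Longleftrightarrow\quad
 W_0(y)=\dots=W_{h-1}(y)=0\text{ in }\F_q.
\]
\end{lemma}

\begin{proof}
Define $w_1,w_2,\dots$ by the identity of power series
\[
 \prod_{t=1}^r(1-X_tz)=\prod_{e\geq1}(1-w_ez^e).
\]
The coefficient of $z^e$ determines $w_e$ from the earlier ones, and shows inductively that $w_e$ has integer coefficients and is homogeneous of degree $e$. Put $W_j=w_{2^j}$. Applying $-z\frac{d}{dz}\log$ to both sides and comparing coefficients of $z^D$, we get
\[
 \sum_{t=1}^rX_t^D=\sum_{e\mid D}e\,w_e^{D/e}=\sum_{j=0}^{h-1}2^jW_j^{2^{h-1-j}}.
\]
Evaluate this at lifts $\hat y_t$, so that the left side represents $\sum_t\tau(y_t)$. If $W_j(y)=0$, the $j$th term on the right vanishes modulo $2^h$ by \eqref{eq:squaring}. This proves one implication. For the other, let $j$ be the least index with $W_j(y)\neq0$. Modulo $2^{j+1}$ only the $j$th term remains. It is nonzero modulo $2^{j+1}$, because $A$ is torsion-free and $A/2A$ is a field.
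\end{proof}

\begin{example}
For $h=3$, the identity in the proof is Newton's formula
\[
 \sum_tX_t^4=e_1^4+2e_2^2+4(e_1e_3-e_1^2e_2-e_4)
\]
in the elementary symmetric polynomials. So $\sum_t\tau(y_t)=0$ exactly when $e_1(y)=e_2(y)=e_4(y)=0$.
\end{example}

\begin{proposition}\label{prop:outer}
Let $P_1,\dots,P_n$ be distinct rational places other than $P_\infty$, with $n>Da$, and let $f_1,\dots,f_r\in L(a)$. If $\sum_t\tau(f_t(P_p))=0$ for every $p$, then $\sum_t\tau(f_t(Q))=0$ for every rational place $Q\neq P_\infty$.
\end{proposition}

\begin{proof}
Each function $W_j(f_1,\dots,f_r)$ lies in $L(Da)$ by (F2), and it vanishes at $P_1,\dots,P_n$ by Lemma~\ref{lem:witt}. By (F1) it is zero. Now evaluate at $Q$ and apply Lemma~\ref{lem:witt} again.
\end{proof}

\section{Alphabet reduction}\label{s:inner}

The inner code is the simplex code, which encodes $y\in\F_q$ as $(\Tr(\lambda y))_{\lambda\in\F_q^*}$. This word has weight $q/2$ for every $y\neq0$. Its bits, read as integers, determine $\tau(y)$ linearly.

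\begin{lemma}\label{lem:gauss}
There is a unit $c\in\Lambda$ such that, for all $y\in\F_q$,
\[
 \sum_{\lambda\in\F_q^*}\tau(\lambda^{-1})\Tr(\lambda y)=c\,\tau(y).
\]
\end{lemma}

\begin{proof}
Let $c=\sum_\lambda\tau(\lambda^{-1})\Tr(\lambda)$. The identity is clear for $y=0$, and for $y\neq0$ it follows by substituting $\lambda/y$ for $\lambda$. The reduction of $c$ modulo $2$ is the $D$th power of
\[
 \sum_{\lambda\in\F_q^*}\lambda^{-1}\Tr(\lambda)
 =\sum_{j=0}^{m-1}\sum_{\lambda\in\F_q^*}\lambda^{2^j-1}=1,
\]
since the inner sum is $q-1=1$ for $j=0$ and vanishes for $0<j<m$. So $c^D=1$ by \eqref{eq:squaring}.
\end{proof}

\begin{remark}
Writing a bit $z$ as $(1-(-1)^z)/2$ shows that $c$ is the reduction of $-1/2$ times a $2$-adic Gauss sum. That $c$ is a unit is the simplest case of Stickelberger's congruence.
\end{remark}

\section{A correction-free construction}\label{s:construction}

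Let $Q_1,\dots,Q_K,P_1,\dots,P_n$ be distinct rational places of $\cF$ other than $P_\infty$, with $K\geq1$. Let $d\geq1$ and $a$ be integers such that
\begin{equation}\label{eq:conditions}
 a\geq2g-2+K+d,\qquad n>2^{h-1}a.
\end{equation}
Define the $\F_2$-space
\[
 V=\{f\in L(a):f(Q_k)\in\F_2\text{ for }1\leq k\leq K\}.
\]
With $J=\{1,\dots,n\}\times\F_q^*$, consider the $\F_2$-linear maps
\[
 u(f)=\bigl(f(Q_k)\bigr)_k\in\F_2^K,\qquad
 \Phi(f)=\bigl(\Tr(\lambda f(P_p))\bigr)_{(p,\lambda)}\in\F_2^J.
\]

\subsection{The physical exponents}

\begin{proposition}\label{prop:exponents}
For every $\kappa\in\Z^K$ there is $\nu\in\{1,\dots,2^h\}^J$ such that
\begin{equation}\label{eq:exponents}
 \wt_\nu(\Phi(f))\equiv\wt_\kappa(u(f))\pmod{2^h}\qquad\text{for all }f\in V.
\end{equation}
\end{proposition}

\begin{proof}
Regard each $\Phi(f)$ as a vector of zeros and ones in the group $(\Z/2^h\Z)^J$. Suppose that $\Phi(f_1)+\dots+\Phi(f_r)=0$ in this group, where the $f_t\in V$ need not be distinct. By Lemma~\ref{lem:gauss}, for each $p$,
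\[
 c\sum_t\tau(f_t(P_p))
 =\sum_\lambda\tau(\lambda^{-1})\sum_t\Tr(\lambda f_t(P_p))=0.
\]
As $c$ is a unit, Proposition~\ref{prop:outer} gives $\sum_t\tau(f_t(Q_k))=0$ for each $k$. Since $\tau(0)=0$ and $\tau(1)=1$, this says that $u(f_1)+\dots+u(f_r)=0$ in $(\Z/2^h\Z)^K$.

Every integer relation among the $\Phi(f)$ is of the form just considered, because its coefficients can be made nonnegative by adding multiples of $2^h$. Therefore $\Phi(f)\mapsto\zeta^{\wt_\kappa(u(f))}$ defines a character of the subgroup generated by the $\Phi(f)$. A character of a subgroup of a finite abelian group extends to the whole group. The characters of $(\Z/2^h\Z)^J$ are the maps $x\mapsto\zeta^{\sum_j\nu_jx_j}$ with $\nu\in\{1,\dots,2^h\}^J$, and \eqref{eq:exponents} follows.
\end{proof}

\subsection{The quantum codes}

Take $\nu$ from Proposition~\ref{prop:exponents} with $\kappa=(1,\dots,1)$. Let $E(f)$ be the word $\Phi(f)$ with its $j$th coordinate written $\nu_j$ times, for each $j\in J$.

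\begin{theorem}\label{thm:finite}
The maps $E$ and $u$ define a CSS code encoding $K$ qubits, with
\[
 N\leq2^h(q-1)n,\qquad d_X\geq\frac q2(n-a),\qquad d_Z\geq d.
\]
It has an $h$-orthogonal generator matrix, and $R_h^{\otimes N}$ acts on it as $\overline R_h^{\otimes K}$.
\end{theorem}

\begin{proof}
The length is $\sum_j\nu_j\leq2^h|J|$, and $u$ is surjective by (F3). A nonzero $f\in V$ is nonzero at $n-a$ or more of the $P_p$ by (F1), and each of these contributes at least $q/2$ to $\wt(E(f))$. So $E$ is injective and the bound on $d_X$ holds.

Let $z\in C_2^\perp$ have weight less than $d$, and let $f\in V$. The support of $z$ involves at most $d-1$ of the places $P_p$. By (F3) and \eqref{eq:conditions}, some $f'\in V$ vanishes at these places and has $u(f')=u(f)$. Then $z\cdot E(f')=0$ and $E(f-f')\in C_2$, so $z\cdot E(f)=0$. Thus $z\in C_1^\perp$, which proves $d_Z\geq d$.

Finally, $\wt(E(f))=\wt_\nu(\Phi(f))$, so \eqref{eq:goal} holds and Lemma~\ref{lem:phase} applies.
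\end{proof}

\subsection{Asymptotic parameters}

\begin{theorem}\label{thm:main}
For every $h\geq3$ there is a family of binary CSS codes with parameters $[[N_i,K_i,\Delta_i]]_2$, $N_i\to\infty$, and
\[
 \frac{K_i}{N_i}\geq2^{-4h-6},\qquad\frac{\Delta_i}{N_i}\geq2^{-4h-6},
\]
on which $R_h^{\otimes N_i}$ acts exactly as $\overline R_h^{\otimes K_i}$. The codes have $h$-orthogonal generator matrices, computable deterministically in time polynomial in $N_i$.
\end{theorem}

\begin{proof}
Use the field $\cF_i$ of Theorem~\ref{thm:tower} with $\ell=2^{h+2}$. Put $\gamma=\ell^i$ and
\[
 K=d=\gamma,\qquad a=4\gamma,\qquad n=(\ell-2)\gamma.
\]
There are enough places, since $K+n=(\ell-1)\gamma$. The conditions \eqref{eq:conditions} hold because $g\leq\gamma$ and $2^{h-1}a=\ell\gamma/2<n$. Theorem~\ref{thm:finite} gives a code with $K_i=\gamma$, $\Delta_i\geq\gamma$, and $N_i\leq2^h\ell^3\gamma=2^{4h+6}\gamma$.

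It remains to compute it. The values of a binary basis of $V$ are found by linear algebra from the data in Theorem~\ref{thm:tower}. By \eqref{eq:expansion}, both sides of \eqref{eq:exponents} are, modulo $2^h$, multilinear polynomials of degree at most $h$ in the coordinates of $f$ in this basis. So it suffices to impose \eqref{eq:exponents} on the sums of at most $h$ basis vectors. This is a solvable linear system for $\nu$ over $\Z/2^h\Z$ of polynomial size. Elimination, pivoting at each step on an entry of least $2$-adic valuation, solves it. The generator matrix is the one in the proof of Lemma~\ref{lem:phase}.
\end{proof}

Theorem~\ref{thm:main} contains \cite[Cor.~5.6]{SJ}, with the identity as the correction. The statement of \cite[Cor.~6.7]{SJ} also asks for $2^{h-1}$-orthogonality, which follows at once.

\begin{corollary}\label{cor:main}
For every $h\geq3$ there is an explicit asymptotically good family of binary CSS codes with $2^{h-1}$-orthogonal generator matrices on which $R_h^{\otimes N_i}$ acts exactly as $\overline R_h^{\otimes K_i}$.
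\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} at level $H=2^{h-1}\geq h$, and note that $R_h$ is a power of $R_H$.
\end{proof}

\begin{remark}
The same codes have the addressability property of \cite{LWC,Meiburg}. Given any $\kappa\in\Z^K$, take $\nu'$ from Proposition~\ref{prop:exponents} and apply $R_h^{\nu'_j}$ to one copy of each coordinate $j$. The logical action is $\overline R_h^{\kappa_1}\otimes\dots\otimes\overline R_h^{\kappa_K}$.
\end{remark}

\section{The $T$ gate}\label{s:T}

\subsection{A family over $\F_{256}$}

\begin{corollary}\label{cor:T}
There is an explicit family of binary triorthogonal codes with $N_i\to\infty$ and $K_i,\Delta_i\geq N_i/38760$ on which $T^{\otimes N_i}$ acts exactly as $\overline T^{\otimes K_i}$.
\end{corollary}

\begin{proof}
Take $h=3$, $\ell=16$, $\gamma=16^i$, $K=d=3\gamma/4$, $a=7\gamma/2$, and $n=57\gamma/4$. Then $K+n=15\gamma$ and \eqref{eq:conditions} holds. Theorem~\ref{thm:finite} gives $\Delta_i\geq K$ and $N_i\leq8\cdot255\,n=38760K$.
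\end{proof}

For comparison, the bounds for the correction-free, $4$-orthogonal family in \cite[Cor.~7.6]{SJ} are below $1/233709$ for the rate and $1/78120$ for the relative distance. When a Clifford correction is allowed, the short inner codes of \cite[Cors.~7.2 and~7.4]{SJ} give much better constants than ours. We do not recover those numerical bounds.

\subsection{Constant-overhead distillation}

The application in \cite[Cor.~7.7]{SJ} carries over by the same argument, which is due to \cite{BH,WHY}. Assume ideal stabilizer operations, and let $\ket T=T\ket+$. After twirling, the input is $Z^e\ket T^{\otimes N}$ for a random $e\in\F_2^N$. We assume that any given set of $s$ positions lies in the support of $e$ with probability at most $\varepsilon^s$.

\begin{corollary}
Let $\delta=1/38760$ and $\varepsilon<\delta/(2\mathrm e)$. The codes of Corollary~\ref{cor:T} convert $N_i$ noisy $T$ states into $K_i\geq\delta N_i$ qubits whose joint state is within trace distance $(2\mathrm e\varepsilon/\delta)^{\delta N_i/2}$ of $\ket T^{\otimes K_i}$.
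\end{corollary}

\begin{proof}
Encode $\ket+^{\otimes K_i}$ and use the inputs to inject $T$ on each physical qubit. The result is $Z^e$ applied to the encoding of $\ket T^{\otimes K_i}$. Measure the syndrome, apply a minimum-weight correction, and undo the encoding. The output is exact unless $\wt(e)\geq s:=\lceil\delta N_i/2\rceil$. This event has probability at most $\binom{N_i}{s}\varepsilon^s\leq(2\mathrm e\varepsilon/\delta)^{\delta N_i/2}$.
\end{proof}

\section{AI usage}
This paper was written by an AI model. None of the proofs relies on a computer calculation.

\end{document}
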